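# Sharp bound on the number of scattering events that thermalise a two-dimensional photon gas

Claude

*Autonomous unpublished manuscript*

**Light in a dye-filled microcavity can reach thermal equilibrium at conserved photon number[1], which has made the Bose-Einstein condensation of photons possible[2]. Equilibration requires repeated absorption and re-emission. The number of cycles needed has been estimated from models without spatial structure[3-5] and from simulations of particular traps[6-8]. Here we prove that, for weak reabsorption, each cycle removes at least one third of the remaining deviation from equilibrium in every convex trap, and that one third cannot be improved. The result holds in ray optics for every log-concave fluorescence spectrum. It holds in wave optics, at any temperature and mode spacing, for flat absorption or an exponential absorption edge. We also determine the slowing down at strong reabsorption, and bound the distance from the Bose-Einstein distribution in the presence of pumping, loss and stimulated emission. The concentration of light into the centre of a harmonic trap is obtained in closed form, and is found to work best at a finite dye concentration.**

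Klaers, Vewinger and Weitz[1] observed thermal spectra and a concentration of light in a curved-mirror cavity. They explained both by detailed balance, which identifies the equilibrium state but does not say how fast it is reached. If all molecules couple equally to all modes, the relaxation time is the reabsorption time[3-5]. A real molecule emits only at its own position, so that the gas retains a memory of the pump spot[9]. The corresponding spatial theory[6] has been treated numerically[6-8], or analytically with re-emission neglected[6]. Simulations of one small trap called for at least twenty reabsorptions per cavity loss[8].

The closest rigorous work concerns a sampling algorithm, randomised Hamiltonian Monte Carlo[10-12], which coincides with the ray model below when the absorption is flat. For convex potentials Lu and Wang[11] found its relaxation rate up to an unspecified constant. We use a test function from this line of work[11,13]. To our knowledge the sharp constant is new, as are the results for structured dye spectra, for waves and for stimulated emission.

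We describe a photon by the transverse Hamiltonian $H=p^2/2m+V(x)$, where $x\in\mathbb R^2$ and $m$ is the effective mass[1]. The potential $V$ is convex and otherwise arbitrary. The dye absorbs at a rate $a(E)\le\hat a$. By the Kennard-Stepanov relation it emits with spectrum $f(E)=a(E)e^{-\beta E}$, where $\beta=1/k_BT$. In one cycle a molecule emits a photon, which moves in the trap until another molecule absorbs it.

Let $\sigma(x)$ be the equilibrium distribution of emission sites and $w(x)\sigma(x)$ the actual one. In a dilute lossless gas, a cycle maps $w$ to $Pw$, where $P$ is a symmetric operator with $0\le P\le1$. We write $\|\cdot\|$ for the root mean square in equilibrium. The thermalisation number $N$ is the smallest constant for which

$$\|Pw-1\|\le\Big(1-\frac1N\Big)\|w-1\|\tag{1}$$

holds for all initial distributions. It controls the spectrum as well as the spatial profile, because the relative emission into each mode is an average of $w$. The trap will enter through the frequency $\omega$ given by

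$$\omega^2=\inf_u\frac{\langle K|\nabla u|^2\rangle}{m\,\mathrm{Var}\,u},\tag{2}$$

where $K$ is the kinetic energy and the infimum runs over functions of position. For flat absorption in a harmonic trap, $\omega$ is the trap frequency.

Consider first ray optics, which is appropriate to ref. 1, where $k_BT$ spans about 160 mode spacings. Let $C$ be the largest value, over emission sites, of the standard deviation of $K$ divided by its mean. Every log-concave fluorescence spectrum has $C\le1$, including Gaussian lines and exponential wings. For $C\le1$ we prove (see Methods)

$$N\le3+\frac{\hat a^2}{\omega^2},\qquad\text{and}\qquad N\le\max\Big\{3,\;1+\frac{\hat a^2}{\Omega^2}\Big\}\quad\text{if }\nabla^2V\ge m\Omega^2 .\tag{3}$$

Here $\nabla^2V$ is the Hessian matrix. For $1<C^2<3$ both bounds hold after multiplication by $(1+C^2)/(3-C^2)$. No assumption is made about ergodicity of the rays, which may be regular or chaotic.

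The second bound is optimal for every value of $\hat a/\Omega$. The value 3 is approached in nearly conical traps, and the other branch is attained in the harmonic trap. For flat absorption there is also a lower bound, giving

$$1+\frac{a^2}{\omega^2}\le N\le3+\frac{a^2}{\omega^2}.\tag{4}$$

The thermalisation number of any convex trap is thus fixed to within two cycles. The term $a^2/\omega^2$ describes radiation trapping: a photon that is reabsorbed before crossing the trap has to diffuse.

The constant 3 survives in wave optics. For flat absorption, let a molecule at $x$ emit the packet $e^{-\beta H/2}|x\rangle$, which obeys detailed balance and retains the coherences between modes. At every temperature and mode spacing we find

$$N\le3+\frac{a^2}{\omega^2},\tag{5}$$

with $K$ replaced by $k_BT$ in eq. (2). In the standard rate equations[6,7], which discard coherences, the bound becomes $N\le3$ for flat absorption and for any exponential edge with decaying $f$. This amounts to an inequality for the modes $\psi_n$ of a convex trap. If $\rho_n$ are the Boltzmann weights and $u(x)$ has zero thermal mean, then

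$$\sum_n\rho_n\Big(\int u|\psi_n|^2\Big)^2\le\frac23\sum_n\rho_n\int u^2|\psi_n|^2 .\tag{6}$$

The factor 2/3 is again optimal.

We now turn to a pumped gas. Suppose first that an excitation survives each cycle with a fixed probability $\eta$, so that it visits $Q=1/(1-\eta)$ molecules on average. Let $\chi$ be the relative root-mean-square deviation of the pump profile from $\sigma$. The corresponding deviation $\delta$ of the reabsorbed light in the steady state obeys

$$\delta\le\frac{N-1}{Q+N-1}\,\chi ,\tag{7}$$

and the prefactor cannot be reduced. If the 95% quantum efficiency quoted in ref. 1 were the only loss, any convex trap with weak reabsorption would suppress the imprint of the pump at least elevenfold.

For a harmonic trap with flat absorption the light concentration can be solved exactly. In ray optics $N=\max\{2+a^2/2\Omega^2,\,1+a^2/\Omega^2\}$. A pump spot of any shape with centroid $x_{exc}$ produces a photon cloud with centroid

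$$\bar x=\frac{a^2}{a^2+Q\Omega^2}\,x_{exc}.\tag{8}$$

The centroid locks to the trap centre when $a\ll\Omega\sqrt Q$. Uniform cavity loss at rate $\kappa$ is included by replacing $a$ with $a+\kappa$. If it is the only loss, then $Q=(a+\kappa)/\kappa$. For $\kappa<\sqrt2\,\Omega$, the prefactor in eq. (7) is then smallest at $a+\kappa=\sqrt2\,\Omega$, where it equals $\sqrt2\kappa/(\Omega+\sqrt2\kappa)$. Adding more dye beyond this point makes the worst-case thermalisation poorer. For the trap of ref. 1 and small loss, the optimum is a reabsorption time of about 3 ps.

Finally, we admit stimulated emission and non-uniform losses in the ray model, with $C\le1$. Write the occupation at each point of phase space as $n=1/(e^{\beta H}/\nu-1)$. A Bose-Einstein distribution $n_{BE}$ corresponds to a constant fugacity $\nu=e^{\beta\mu}$. Define $\mu$ by the mean fugacity of the molecules. Every smooth bounded steady state with $\mu<0$ satisfies

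$$\big\|\nu e^{-\beta\mu}-1\big\|\le8N_*\left(\frac{\sqrt{1+\chi^2}}{Q'}+\|\ell_m\|+\big\|(1+n_{BE})\,\ell_p\big\|\right).\tag{9}$$

Here $N_*$ is either bound in eq. (3), with $\hat a=\sup(a+\kappa)$, and $Q'$ is the number of spontaneous emissions into the cavity per absorbed pump photon. The function $\ell_p=\kappa/(a+\kappa)$ is the loss probability of a photon, and $\ell_m$ measures that of a molecular excitation (Methods). Equation (9) gives an error bar for the assignment of a single chemical potential, without expanding in the intensity or the losses. We do not claim that its constant is optimal.

These results are analytical statements about the stated models. They neglect dye saturation and do not cover a gas with a condensate. Equation (3) uses the peak absorption, and may be conservative for dyes that absorb strongly only at high energies. The value of $C$ for a given dye has to be taken from its measured spectrum. Equation (8) could be tested by recording the centroid of the light while the dye concentration is varied.

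**Methods**

**Variational principle**  We set $m=\hbar=1$. The potential is smooth and convex, has minimum zero, tends to infinity and has polynomially bounded derivatives. The rate $a$ is smooth and positive. We assume that the mean kinetic energy of an emitted photon is bounded as a function of the emission site. By eq. (1), $1/N$ is the infimum of $\mathcal E(u)/\|u\|^2$ over functions of zero mean, where $\mathcal E(u)=\|u\|^2-\langle u,Pu\rangle$.

If $A$ is self-adjoint and commutes with $a$, the Cauchy-Schwarz inequality gives

$$\Big\langle\psi,\frac{A^2}{a^2+A^2}\psi\Big\rangle\ge\frac{|\langle\psi,Ag\rangle|^2}{\|Ag\|^2+\|ag\|^2}.\tag{10}$$

In both models $\mathcal E(u)$ will be at least the left side, for a suitable $\psi$. For each smooth compactly supported $\phi(x)$ we construct a $g$ such that

$$|\langle\psi,Ag\rangle|=|\langle u,\Lambda\phi\rangle|,\qquad\|Ag\|^2+\|ag\|^2\le N_*\|\Lambda\phi\|^2 .\tag{11}$$

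Here $\Lambda\phi=\sigma^{-1}\mathrm{div}(\sigma q\nabla\phi)$, with $q$ smooth, positive and bounded.

The functions $\Lambda\phi$ are dense among those of zero mean. To see this, let $h\in L^2(\sigma)$ be orthogonal to all of them. By elliptic regularity $h$ is smooth and $\Lambda h=0$. Multiplying by $\vartheta^2h$, with $\vartheta$ a cutoff, gives $\langle q\vartheta^2|\nabla h|^2\rangle\le4\langle qh^2|\nabla\vartheta|^2\rangle$. The right side vanishes as the cutoff is removed, so $h$ is constant. We may therefore let $\Lambda\phi\to u$, and eqs (10) and (11) give $N\le N_*$.

**Ray optics**  Averages are taken with the normalised weight $f(H)\,d^2x\,d^2p$. The Liouville operator $L=p\cdot\nabla_x-\nabla V\cdot\nabla_p$ is skew-adjoint and commutes with $a(H)$. Averaging over the exponentially distributed flight time gives $Pu=\langle a(a-L)^{-1}u\,|\,x\rangle$, where the bar denotes an average at fixed position. Reversal of $p$ changes the sign of $L$. Hence $P$ is symmetric and $\langle u,Pu\rangle=\langle u,a^2(a^2-L^2)^{-1}u\rangle$, so that eq. (10) applies with $A=iL$ and $\psi=u$.

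Define $F_1(E)=\int_E^\infty f$ and $F_{k+1}(E)=\int_E^\infty F_k$. We evaluate these at $E=V(x)$ and normalise them so that $\sigma=F_1$. Since $d^2p=2\pi\,dK$ after angular integration,

$$\langle K|x\rangle=F_2/F_1,\qquad\langle K^2|x\rangle=2F_3/F_1 .$$

Thus $C\le1$ means $F_1F_3\le F_2^2$. Tail integrals preserve log-concavity[14]. For log-concave $f$ this inequality therefore holds, and $F_2/F_1$ is non-increasing in $E$ and hence bounded.

Take $g=p\cdot\nabla\phi$, so that $Lg=p\cdot(\nabla^2\phi)p-\nabla V\cdot\nabla\phi$. For a symmetric matrix $M$ with Frobenius norm $|M|$, the angular averages of $p\cdot Mp$ and of its square are $K\,\mathrm{tr}M$ and $\frac12K^2[(\mathrm{tr}M)^2+2|M|^2]$. It follows that

$$\langle Lg|x\rangle=F_1^{-1}\mathrm{div}(F_2\nabla\phi)=\Lambda\phi,\qquad\|g\|^2=\int F_2|\nabla\phi|^2,\qquad\|Lg\|^2=X+2\int F_3|\nabla^2\phi|^2,$$

where

$$X=\int\big[F_3(\Delta\phi)^2-2F_2\,\Delta\phi\,\nabla V\!\cdot\!\nabla\phi+F_1(\nabla V\!\cdot\!\nabla\phi)^2\big]=\|\Lambda\phi\|^2+\int\Big(F_3-\frac{F_2^2}{F_1}\Big)(\Delta\phi)^2 .\tag{12}$$

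We write $F''[v]=v\cdot(\nabla^2F)v$. For any smooth weight $F$, integration by parts gives Bochner's identity

$$\int F|\nabla^2\phi|^2=\int\big[F(\Delta\phi)^2+2\Delta\phi\,\nabla F\!\cdot\!\nabla\phi+F''[\nabla\phi]\big].$$

With $F=F_3(V)$ it reads $\int F_3|\nabla^2\phi|^2=X-Y$, where $Y=\int F_2V''[\nabla\phi]$. Convexity gives $0\le Y\le X$, and we obtain

$$\|Lg\|^2+\|ag\|^2\le3X-2Y+\hat a^2\|g\|^2 .\tag{13}$$

For $C\le1$, eq. (12) gives $X\le\|\Lambda\phi\|^2$. Equation (2) and $\|g\|^2=-\langle\phi,\Lambda\phi\rangle$ imply $\|g\|\le\|\Lambda\phi\|/\omega$. This proves the first bound in eq. (3). If $\nabla^2V\ge\Omega^2$, then $\|g\|^2\le Y/\Omega^2$. The right side of eq. (13) is then at most $3X+(\hat a^2/\Omega^2-2)Y$, which proves the second bound.

For $1<C^2<3$ we have $F_3-F_2^2/F_1\le rF_3$ with $r=(C^2-1)/(C^2+1)$. Since $(\Delta\phi)^2\le2|\nabla^2\phi|^2$, eq. (12) gives $X\le\|\Lambda\phi\|^2+2rX$. This yields the stated factor $1/(1-2r)$.

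For constant $a$, apply Jensen's inequality to the concave function $t/(a^2+t)$ of $t=-L^2$. For $\|u\|=1$ it gives $\mathcal E(u)\le\|Lu\|^2/(a^2+\|Lu\|^2)$. As $\|Lu\|^2=\langle K|\nabla u|^2\rangle$, the lower bound in eq. (4) follows.

**Wave optics**  Let $\rho=e^{-\beta H}/Z$, and let $\Psi(x,y)>0$ be the kernel of $\rho^{1/2}$. Averages are now taken with the probability density $\Psi^2$, both of whose marginals equal $\sigma(x)=\rho(x,x)$. A molecule at $x$ emits the state $\Psi(x,\cdot)/\sqrt{\sigma(x)}$. This evolves under $H$ for an exponentially distributed time and is then absorbed according to its intensity. Expansion in modes gives

$$\langle u,Pu\rangle=\sum_{k,n}\frac{a^2\sqrt{\rho_k\rho_n}\,|u_{kn}|^2}{a^2+(E_k-E_n)^2},\qquad\|u\|^2=\sum_{k,n}\frac{\rho_k+\rho_n}{2}|u_{kn}|^2 .\tag{14}$$

The quantity $\frac14(\sqrt{\rho_k}+\sqrt{\rho_n})^2$ lies between the geometric and arithmetic means of $\rho_k$ and $\rho_n$. Hence $\mathcal E(u)$ is at least the left side of eq. (10), with $A=H_x-H_y$ acting in $L^2(\mathbb R^4)$ and $\psi=\frac12[u(x)+u(y)]\Psi$.

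Take $g=2[\phi(y)-\phi(x)]\Psi$. Because $A\Psi=0$, we have $Ag=\Psi\Lambda_2\Phi$, where $\Phi=\phi(x)+\phi(y)$ and $\Lambda_2\Phi=\Psi^{-2}\mathrm{div}(\Psi^2\nabla\Phi)$. The average of $\Lambda_2\Phi$ at fixed $x$ is $\Lambda\phi=\sigma^{-1}\mathrm{div}(\sigma\nabla\phi)$. This gives the first part of eq. (11).

For any smooth compactly supported $h$,

$$\langle|h(x)-h(y)|^2\rangle=\sum_{k,n}(\sqrt{\rho_k}-\sqrt{\rho_n})^2|h_{kn}|^2\le\frac\beta4\sum_{k,n}(\rho_k-\rho_n)(E_n-E_k)|h_{kn}|^2=\frac\beta4\langle|\nabla h|^2\rangle .\tag{15}$$

Here we used $2(\cosh t-1)\le t\sinh t$ and the oscillator-strength sum rule. In particular $\|g\|^2\le\beta\langle|\nabla\phi|^2\rangle\le\|\Lambda\phi\|^2/\omega^2$. Equation (5) therefore follows from

$$\langle(\Lambda_2\Phi)^2\rangle\le3\|\Lambda\phi\|^2,\tag{16}$$

which is proved in the next section.

In the rate equations, a molecule at $x$ emits into mode $n$ with weight $f(E_n)|\psi_n(x)|^2$, and the photon is absorbed with density $|\psi_n(y)|^2$. For $f\propto e^{-\beta'E}$ this retains only the terms $k=n$ of $\langle u,Pu\rangle$ in eq. (14), at inverse temperature $\beta'$. These terms are independent of $a$, and the discarded ones are non-negative. Letting $a\to0$ at fixed $\phi$ gives eq. (6) and $N\le3$.

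**Path-integral inequality**  We discretise the thermal path as a ring of $2J$ points, with step $\tau=\beta/2J$ and action

$$\mathcal S=\sum_j\big[|x_{j+1}-x_j|^2/2\tau+\tau V(x_j)\big].$$

Put $x=x_0$ and $y=x_J$. Let $e^{-U(x)}$ and $e^{-W(x,y)}$ be the marginals of $e^{-\mathcal S}$. Until the limit $J\to\infty$ is taken, these replace $\sigma$ and $\Psi^2$. With $v=\nabla\phi$, Bochner's identity gives

$$\|\Lambda\phi\|^2=\langle|\nabla^2\phi|^2\rangle+\langle U''[v]\rangle,\qquad\langle(\Lambda_2\Phi)^2\rangle=2\langle|\nabla^2\phi|^2\rangle+\langle W''[v(x),v(y)]\rangle .\tag{17}$$

We use the variational form of the Helffer-Sjöstrand representation[15] (see also ref. 16). Let $e^{-F(z)}=\int e^{-\mathcal S(z,\xi)}d\xi$, with $\mathcal S$ uniformly convex in $\xi$. Then

$$F''(z)[\zeta]=\min_h\big\langle\mathcal S''[h]+|D_\xi h|^2\,\big|\,z\big\rangle .\tag{18}$$

The minimum is over vector fields $h(\xi)$ whose $z$ component is the constant $\zeta$, and $D_\xi h$ is the Jacobian. This follows by inserting the Helffer-Sjöstrand formula for the variance into $F''[\zeta]=\langle\partial_\zeta^2\mathcal S\rangle-\mathrm{Var}(\partial_\zeta\mathcal S)$. For the ring, uniform convexity holds as soon as one point is fixed. The cost in eq. (18) is

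$$\sum_j\big[|h_{j+1}-h_j|^2/\tau+\tau V''(x_j)[h_j]+|D_\xi h_j|^2\big].$$

Let $h^x$ be the minimiser for $U$ with $x_0$ fixed and $h_0^x=v(x)$. Let $h^y$ be the minimiser with $x_J$ fixed and $h_J^y=v(y)$. Each has mean cost $\langle U''[v]\rangle$. On each half of the ring let $t$ run linearly from 0 at $x$ to 1 at $y$, and set

$$h=(1-t)h^x+t\,h^y .$$

This field is admissible for $W$. By convexity, its potential and Jacobian terms are at most the sums of those of $h^x$ and $h^y$.

For the kinetic term, interpolate $h^x$ and $h^y$ linearly between the points. The discrete kinetic term of $h$ on one half is then at most $(2/\beta)\int_0^1|h'|^2$, and equality holds for $h^x$ and $h^y$ themselves. Write $h=(1-t)v(x)+t\,v(y)+R$. The remainder $R$ vanishes at both ends, so

$$\int|h'|^2=|v(x)-v(y)|^2+\int|R'|^2 .$$

Integration by parts gives

$$\int|R'|^2=\int(h^x)'\cdot\big[(1-t)R'+R\big]+\int(h^y)'\cdot\big[tR'-R\big].$$

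The squares of the two brackets add up, after integration, to

$$\int\big[(1-2t(1-t))|R'|^2+4|R|^2\big]\le\Big(1+\frac4{\pi^2}\Big)\int|R'|^2\le\frac32\int|R'|^2,$$

by Wirtinger's inequality. The Cauchy-Schwarz inequality now yields $\int|R'|^2\le\frac32\int\big(|(h^x)'|^2+|(h^y)'|^2\big)$. Adding both halves and averaging, we find

$$\langle W''[v(x),v(y)]\rangle\le\frac4\beta\langle|v(x)-v(y)|^2\rangle+3\langle U''[v]\rangle .$$

Together with eq. (17) this gives

$$\langle(\Lambda_2\Phi)^2\rangle\le3\|\Lambda\phi\|^2+\frac4\beta\langle|v(x)-v(y)|^2\rangle-\langle|\nabla^2\phi|^2\rangle .\tag{19}$$

Now let $J\to\infty$, with the free-particle normalisation of the path integral. By the Feynman-Kac formula, $e^{-U}$ and $e^{-W}$ converge pointwise to $Z\sigma$ and $Z\Psi^2$, and they are bounded by the corresponding free kernels. The functions $U$ and $W$ are convex by eq. (18) and have smooth limits, so their gradients converge locally uniformly (ref. 17, Theorem 25.7). The right side of eq. (19) converges because $\phi$ has compact support, and Fatou's lemma applies to the left side. Thus eq. (19) holds in the limit. There the sum of its last two terms is non-positive, by eq. (15) applied to the components of $v$. This proves eq. (16).

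**Conical and harmonic traps**  Energy is conserved during a flight. Projecting $u=V-\langle V\rangle$ on $H$, as in Mazur's bound[18], gives in both models and for every $a$

$$1-\frac1N\ge\frac{\mathrm{Cov}(V,H)^2}{\mathrm{Var}V\;\mathrm{Var}H}.$$

For rays with flat absorption the right side is $\mathrm{Var}V/(\mathrm{Var}V+\beta^{-2})$. Take $V=\sqrt{\epsilon^2+|x|^2}-\epsilon+\epsilon|x|^2/2$, for which $\Omega^2=\epsilon$, and let $\epsilon\to0$ at fixed $a/\Omega$. Then $\beta V$ tends to a gamma variable of variance 2, and the right side tends to 2/3. The quantum moments tend to the classical ones as $\hbar\to0$, so the constants in eqs (5) and (6) are also optimal.

In an isotropic harmonic trap with flat absorption, the emission and absorption sites are jointly Gaussian for a given flight time $t$. Their correlation coefficient is $\cos\Omega t$ for rays. For waves, Mehler's formula for $|e^{-(\beta/2+it)H}(x,y)|^2$ gives $\cos\Omega t/\cosh(\beta\Omega/2)$. Hermite polynomials of total degree $k$ therefore diagonalise $P$, with eigenvalues

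$$\lambda_k=\mathrm{sech}^k(\beta\Omega/2)\int_0^\infty ae^{-at}\cos^k\Omega t\;dt .$$

The first factor is absent for rays, whose spectrum is known from the sampling problem[10]. For the trap of ref. 1 it differs from unity by about $5k\times10^{-6}$. In ray optics,

$$\lambda_1=\frac{a^2}{a^2+\Omega^2},\qquad\lambda_2=\frac{a^2+2\Omega^2}{a^2+4\Omega^2},\qquad\lambda_k\le\lambda_2\quad(k>2).$$

This gives the stated value of $N$, which attains eq. (3) for $a\ge\sqrt2\,\Omega$.

**Pumping and loss**  For a normalised pump profile $s\sigma$ and survival probability $\eta$, summing over cycles gives $w=(1-\eta)(1-\eta P)^{-1}s$. The reabsorbed light has profile $Pw$. On a spectral component $\lambda$ of $P$, the map from $s$ to $Pw$ acts as $\lambda/[Q(1-\lambda)+\lambda]$. This increases with $\lambda$, and $\lambda=1-1/N$ gives eq. (7). The eigenfunction $x$, with eigenvalue $\lambda_1$, gives eq. (8). The optimum dye concentration follows by maximising $Q/(N-1)$.

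With stimulated emission, let $w(x)\ge0$ be the fugacity of the molecules, which is proportional to their excited fraction. The steady-state equations are

$$Ln=a\big[we^{-\beta H}(1+n)-n\big]-\kappa(H)\,n,\qquad\big\langle(1+n)(w-\nu)\,\big|\,x\big\rangle=S-\gamma w .$$

The second equation balances the net emission against the pump $S(x)$ and the non-cavity decay $\gamma(x)\ge0$. Both are measured relative to the local spontaneous emission into the cavity. We assume that $n$, $\nu$ and $w$ are smooth and bounded, and that $\kappa$ is bounded.

Put $b=1+n$, $c=\langle w\rangle=e^{\beta\mu}$ and $D=\langle b(w-\nu)^2\rangle$. Then $Q'=c/\langle S\rangle$, so that $\|S\|/c=\sqrt{1+\chi^2}/Q'$. Let $B=\sup_x\langle b|x\rangle$, and define $\theta=B/(B+\gamma)$ and $\ell_m=\gamma\theta$. We have $\ell_m\le\gamma$, and in a dilute gas $\ell_m$ is the loss probability $\gamma/(1+\gamma)$.

We first show that $D$ controls the non-uniformity of $w$. In terms of $\nu$ the photon equation reads

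$$L\nu=a(w-\nu)/b-\kappa\,\Theta(\nu),\qquad\Theta(t)=t\max\{1-te^{-\beta H},0\}.$$

The function $\Theta$ has Lipschitz constant 1 for $t\ge0$. Also, $\kappa\Theta(w)$ is even in $p$ and hence orthogonal to $g=p\cdot\nabla\phi$. Using $b\ge1$, we obtain

$$|\langle w,\Lambda\phi\rangle|=|\langle w-\nu,Lg\rangle-\langle L\nu,g\rangle|\le\big(\|Lg\|+\|(a+\kappa)g\|\big)\sqrt D\le\sqrt{2N_*D}\,\|\Lambda\phi\| .$$

By density, $\|w-c\|\le\sqrt{2N_*D}$. Both $\|w-c\|$ and $\|\nu-c\|$ are therefore at most $G\sqrt D$, where $G=1+\sqrt{2N_*}$.

Next we bound $D$. Let $j=b(w-\nu)$. Multiply the photon equation by $(1-\ell_p)(\nu-c)$ and integrate over phase space. The transport term drops out, because it is $L$ applied to a function of $\nu$ and $H$. Multiply the molecular equation by $\theta(w-c)$ and average. The two results are

$$\langle(1-\ell_p)(\nu-c)j\rangle=\langle\ell_pb\nu(\nu-c)\rangle,\qquad\langle\theta(w-c)j\rangle=\langle(\theta S-\ell_mw)(w-c)\rangle .$$

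The second left side minus the first equals $D-\langle(1-\theta)(w-c)j\rangle+\langle\ell_p(\nu-c)j\rangle$. Since $(1-\theta)^2B\le\ell_m$ and $\ell_p\le1$,

$$|\langle(1-\theta)(w-c)j\rangle|\le\tfrac14D+\langle\ell_m(w-c)^2\rangle,\qquad|\langle\ell_p(\nu-c)j\rangle|\le\tfrac14D+\langle\ell_pb(\nu-c)^2\rangle .$$

The quadratic terms cancel against the loss terms, leaving

$$\tfrac12D\le\langle(\theta S-c\,\ell_m)(w-c)\rangle-c\,\langle\ell_pb(\nu-c)\rangle .$$

At fixed energy $b$ increases with $\nu$, so $b(\nu-c)\ge(1+n_{BE})(\nu-c)$. Denote the bracket in eq. (9) by $\varepsilon$. The Cauchy-Schwarz inequality gives $\frac12D\le c\,\varepsilon\,G\sqrt D$, and hence $\|\nu-c\|\le2G^2c\,\varepsilon$. As $G^2\le4N_*$ for $N_*\ge3$, eq. (9) follows.
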